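\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amsthm,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Inj}{\operatorname{Inj}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
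\newcommand{\M}{\mathcal{M}}
\newcommand{\PF}{\mathcal{P}(\F)}

\begin{document}
\title{Stable homotopy classification of compact Lie groups and fusion systems.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide when the classifying spaces of two compact Lie groups are stably homotopy equivalent at a prime $p$. This happens exactly when, for every finite $p$-group $Q$, the conjugacy classes of homomorphisms from $Q$ to the two groups span isomorphic $\mathbb{F}_p\Out(Q)$-modules (Theorem \ref{thm:main}). For finite groups this is the classification theorem of Martino and Priddy. Either group may be replaced by a saturated fusion system, and it is enough to compare Brauer characters. The proof attaches a projective Mackey functor to each group (Definition \ref{def:AG} and Proposition \ref{prop:projective}). A Green correspondence (Proposition \ref{prop:green}) then expands this functor, in a unique way, in terms of cyclic extensions of $p$-toral groups (Theorems \ref{thm:expansion} and \ref{thm:independence}).
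\end{abstract}

\tableofcontents

\section{Introduction.}

A compact Lie group can be recovered from the homotopy type of its classifying space (see \cite{Notbohm}). Passing to suspension spectra loses information, and the stable classification problem asks for an algebraic description of what remains.

For finite groups the answer was given in \cite{MP}. It is phrased in terms of the set $\Rep(Q,G)$ of conjugacy classes of homomorphisms $Q\to G$ and its subset $\Inj(Q,G)$ of classes of injections.

\begin{thm*}
(Martino and Priddy, \cite{MP}) For finite groups $G$ and $G'$ the following are equivalent:
\begin{enumerate}
\item $BG$ and $BG'$ are stably homotopy equivalent at $p$.
\item $\mathbb{F}_p\Rep(Q,G)\cong\mathbb{F}_p\Rep(Q,G')$ as $\Out(Q)$-modules for all finite $p$-groups $Q$.
\item $\mathbb{F}_p\Inj(Q,G)\cong\mathbb{F}_p\Inj(Q,G')$ as $\Out(Q)$-modules for all finite $p$-groups $Q$.
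\end{enumerate}
\end{thm*}

This refines Nishida's theorem \cite{Nishida} that the stable type of $BG$ determines the Sylow $p$-subgroup of $G$. Parts of the theory have since been carried beyond finite groups. Stable maps from $BQ$ to $BG$ are computed for compact Lie groups in \cite{MSZ} and for fusion systems in \cite{Ragnarsson}, and stable decompositions of $BG$ for compact Lie groups are given in \cite{MPLie}. The statement for fusion systems has been studied with biset functors by Torres Castillo, under the name of the stable Martino--Priddy conjecture. To our knowledge the classification itself has remained open for groups of positive dimension.

The obstacle is the following. For a finite group one can identify stable summands by descending induction on its $p$-subgroups. A group of positive dimension has no largest finite $p$-subgroup at which to start. One could start from the $p$-toral subgroups instead, but stable maps out of their classifying spaces are much harder to describe (see \cite{FeshbachSegal}).

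In this paper we show that the theorem above holds word for word when each of $G$ and $G'$ is a compact Lie group or a saturated fusion system over a finite $p$-group (Theorem \ref{thm:main}). Thus finite $p$-groups suffice as test objects in every dimension. We also show that the modules can be replaced by fixed point counts, and that a finite list of rational numbers is a complete invariant. The results of \cite{MP} are not used. We do not treat general $p$-local compact groups.

One step (Proposition \ref{prop:green}) is modelled on the Green correspondence for Mackey functors over fusion systems of Praderio Bova \cite{PB}. Two ideas used here also appear there. The first is that the class of the Sylow subgroup acts invertibly, which gives projectivity relative to that subgroup. The second is that an indecomposable object can be recognized at its vertex, after discarding transfers from smaller subgroups. We apply the second idea to the finitely many subgroups that contain a maximal torus, where descending induction is again possible.

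Other ideas have earlier sources. Mackey functors were applied to stable splittings by Webb \cite{WebbTwo}. For a finite group, the description of projective Mackey functors by vertices is due to Th\'evenaz and Webb \cite{TW}, and expansions like that of Theorem \ref{thm:expansion} are due to Minami \cite{Minami} and Webb. Obtaining a splitting from an acyclic complex is an idea of \cite{WebbSplit}, and splittings of this kind for compact Lie groups are the subject of \cite{MPLie}.

The text is arranged in the following way.

Section \ref{sec:background} introduces the Mackey functor $\A_G$ (Definition \ref{def:AG}) and states the results on classifying spectra that we need (Theorem \ref{thm:known}).

In Section \ref{sec:green} we prove that $\A_G$ is projective (Proposition \ref{prop:projective}) and establish the Green correspondence (Proposition \ref{prop:green}).

Section \ref{sec:classification} contains the main results. We expand $\A_G$ in terms of basic groups (Theorem \ref{thm:expansion}), prove that the expansion is unique (Theorem \ref{thm:independence}) and deduce the classification (Theorem \ref{thm:main}). As applications we extend Nishida's theorem (Corollary \ref{cor:nishida}) and show that simply connected groups are stably rigid (Corollary \ref{cor:rigid}).

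The following conventions apply throughout.

\begin{notation}\leavevmode
\begin{itemize}
\item $p$ is a prime, $k:=\mathbb{F}_p$, and $H^*$ is cohomology with coefficients in $k$.
\item $Q$ always denotes a finite $p$-group.
\item We write $c_g(x):=gxg^{-1}$ and $V^g:=g^{-1}Vg$.
\item $[V\backslash R/U]$ is a set of double coset representatives.
\item $kY$ is the vector space with basis $Y$. If a finite group acts on a finite set $Y$, the Brauer character of $kY$ at a $p'$-element $s$ is $|Y^s|$.
\item All fusion systems over finite $p$-groups are saturated. We refer to \cite{BLO03} for their basic theory.
\end{itemize}
\end{notation}

\section{Background and first results.}\label{sec:background}

This section fixes the objects to be classified and the Mackey functors attached to them. Lemmas \ref{lem:model} and \ref{lem:basic} and Theorem \ref{thm:known} are what later sections use.

\subsection{Lie groups, $p$-toral groups and fusion systems.}

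\begin{defn}
A group $R$ is \textbf{virtually $p$-toral} if it has a normal subgroup $R_0\cong(\Z/p^\infty)^r$ of finite index. It is \textbf{discrete $p$-toral} if this index is a power of $p$. In that case its \textbf{size} is the pair $(r,|R:R_0|)$. Sizes are ordered lexicographically.
\end{defn}

Virtually $p$-toral groups are countable and locally finite, and satisfy the descending chain condition on subgroups. An injection of discrete $p$-toral groups cannot decrease size, and it is bijective if the sizes agree (see \cite[Section 1]{BLO07}).

\begin{defn}
We call $G$ \textbf{admissible} if it is a compact Lie group, a virtually $p$-toral group, or a fusion system over a finite $p$-group $S$. If $G$ is a group, $\Rep(Q,G)$ is the set of conjugacy classes of homomorphisms $Q\to G$. If $G$ is a fusion system, $\Rep(Q,G)$ is the set of homomorphisms $\rho\colon Q\to S$ modulo $\rho\sim\alpha\rho$ for $\alpha\in\Hom_G(\rho(Q),S)$. In both cases $\Inj(Q,G)$ is the subset of classes of injections.
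\end{defn}

These sets are finite, and $\Out(Q)$ acts on them by precomposition. For virtually $p$-toral groups finiteness follows from \cite[Section 1]{BLO07}. For compact Lie groups it follows from \textbf{rigidity}: every conjugacy class is open in the compact space $\Hom(Q,G)$ (see \cite[Section 38]{CF}).

\begin{lem}\label{lem:model}
Let $G$ be a compact Lie group whose identity component is a torus $T$. There is a virtually $p$-toral group $\hat G$ with bijections $\Inj(Q,\hat G)\cong\Inj(Q,G)$ that are natural in $Q$. If $G/T$ is a $p$-group, then $\hat G$ can be taken to be a discrete $p$-toral subgroup of $G$ whose inclusion induces both these bijections and a mod $p$ homology equivalence $B\hat G\to BG$.
\end{lem}

\begin{proof}
Put $\Gamma:=G/T$ and let $T_t=T_p\times T_{p'}$ be the torsion subgroup of $T$. Since $T/T_t$ is a rational vector space, $H^2(\Gamma;T/T_t)=0$. Hence there is $G_1\le G$ with $G_1\cap T=T_t$ and $G_1T=G$. Define $\hat G:=G_1/T_{p'}$.

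In an extension of $\Gamma$ by an abelian group $A$, a homomorphism $Q\to\Gamma$ lifts if and only if a class in $H^2(Q;A)$ vanishes. The $A$-conjugacy classes of lifts then form a torsor under $H^1(Q;A)$. The maps $T\leftarrow T_t\to T_p$ have uniquely $p$-divisible kernels and cokernels, so they induce isomorphisms on $H^i(Q;-)$ for $i\ge1$. Therefore $G\leftarrow G_1\to\hat G$ induce bijections on $\Rep(Q,-)$, and these preserve kernels.

If $\Gamma$ is a $p$-group then $H^2(\Gamma;T/T_p)=0$, and the same argument applies with $T_p$ in place of $T_t$. The last claim holds because $BT_p\to BT$ is a mod $p$ homology equivalence.
\end{proof}

\begin{notation}\label{nota:sylow}
Every admissible $G$ has a discrete $p$-toral \textbf{Sylow subgroup} $S$, defined as follows.
\begin{itemize}
\item For a fusion system, $S$ is the underlying $p$-group.
\item For a virtually $p$-toral group, $S$ is the preimage of a Sylow $p$-subgroup of $G/G_0$.
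\item For a compact Lie group with maximal torus $T$, let $N_p$ be the preimage of a Sylow $p$-subgroup of $N_G(T)/T$ and put $S:=\hat N_p\le N_p$. Since $\chi(G/N_G(T))=1$, the Euler characteristic $\chi(G/N_p)$ is prime to $p$.
\end{itemize}
We fix finite subgroups $Q_1\le Q_2\le\cdots$ with union $S$.
\end{notation}

\subsection{Mackey functors.}

\begin{defn}
Let $R$ and $R'$ be discrete $p$-toral groups. For a subgroup $U\le R$ of finite index and an injection $\varphi\colon U\to R'$, let $[U,\varphi]$ be the isomorphism class of the $(R',R)$-biset $R'\times_{U}R$. These classes form a basis of a $k$-vector space $\B(R,R')$. With the balanced product of bisets as composition, these spaces form a category $\B$.
\end{defn}

The class $[U,\varphi]$ determines the pair $(U,\varphi)$ up to conjugation in $R$ and $R'$. We write $\varphi$ for $[R,\varphi]$ and $t_U^R$ for $[U,\mathrm{id}]\in\B(R,U)$, so that $[U,\varphi]=\varphi\, t_U^R$. For $\varphi\colon R\to R'$ and $V\le R'$ of finite index we have the double coset formula
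\begin{equation}\label{eq:mackey}
t_V^{R'}\varphi=\sum_{x\in[V\backslash R'/\varphi(R)]}\left[\varphi^{-1}(V^x),c_x\varphi\right].
\end{equation}

\begin{defn}
A \textbf{Mackey functor} is a contravariant $k$-linear functor from the full subcategory of finite groups in $\B$ to $k$-vector spaces. We denote by $\M$ the abelian category of Mackey functors with finite dimensional values. We denote by $K(\M)$ its Grothendieck group with respect to direct sums.
\end{defn}

For example $H^n\in\M$, with $t_U^Q$ acting as the transfer.

A \textbf{restriction functor} $D$ is a contravariant functor from finite $p$-groups and injections to $k$-vector spaces on which inner automorphisms act trivially. The coinvariants
\[
D_+(Q):=\Big(\bigoplus_{U\le Q}D(U)\Big)_Q
\]
form a Mackey functor. Transfers come from inclusions of summands and restrictions are given by Equation \eqref{eq:mackey}. This is the construction of \cite{Boltje}, and $D\mapsto D_+$ is left adjoint to the forgetful functor.

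\begin{defn}\label{def:AG}
The \textbf{Mackey functor of} an admissible $G$ is
\[
\A_G:=\big(k\Inj(-,G)\big)_+\in\M.
\]
Thus $\A_G(Q)$ has a basis of symbols $[U,\xi]$, indexed by the $Q$-conjugacy classes of pairs with $U\le Q$ and $\xi\in\Inj(U,G)$. We denote by $\pi\colon\A_S\to\A_G$ the natural morphism.
\end{defn}

If $R$ is discrete $p$-toral then $\A_R(Q)=\B(Q,R)$. Hence $R\mapsto\A_R$ is a functor $\B\to\M$.

For $M\in\M$ let $\overline M(Q)$ be the quotient of $M(Q)$ by all transfers from proper subgroups. The \textbf{character} of $M$ is the function that sends $(Q,s)$, for a $p'$-element $s\in\Out(Q)$, to the Brauer character of $\overline M(Q)$ at $s$. It is additive, and so is defined on $K(\M)$. Since $\overline{\A}_G(Q)=k\Inj(Q,G)$, the character of $\A_G$ is
\[
\Phi_G(Q,s):=\left|\Inj(Q,G)^s\right|.
\]

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item\label{enu:cancel} If $d[M]=d[N]$ in $K(\M)$ for some integer $d>0$, then $M\cong N$.
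\item\label{enu:proj} If $S$ is discrete $p$-toral, then $\A_S$ is projective in $\M$.
\item\label{enu:triangular} Let $f$ be an endomorphism of $\A_G$. Assume that, for all $Q$ and $\xi\in\Inj(Q,G)$, the element $f[Q,\xi]\in\A_G(Q)$ is a nonzero multiple of $[Q,\xi]$ modulo transfers from proper subgroups. Then $f$ is an automorphism.
\end{enumerate}
\end{lem}

\begin{proof}\leavevmode
\begin{enumerate}
\item We have $M^d\oplus L\cong N^d\oplus L$ for some $L\in\M$. Restricted to groups of order at most $p^n$, these functors become finite modules over a finite algebra. By the Krull--Schmidt theorem the restrictions of $M$ and $N$ are isomorphic. As $n$ varies, the sets of such isomorphisms form an inverse system of nonempty finite sets. An element of its limit is an isomorphism $M\cong N$.
\item We have $\A_S=\operatorname{colim}_n\A_{Q_n}$, so $\Hom(\A_S,M)=\lim_nM(Q_n)$ by Yoneda's lemma. Inverse limits of finite groups are exact.
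\item The morphism $f$ commutes with transfers. If the basis $[U,\xi]$ of $\A_G(Q)$ is ordered by $|U|$, the matrix of $f$ is therefore triangular with nonzero diagonal.\qedhere
\end{enumerate}
\end{proof}

\subsection{Classifying spectra.}

Let $G$ be a compact Lie group or a fusion system. In the second case $BG$ is the classifying space of \cite{BLO03}, which exists and is unique by \cite{Chermak}. There is a natural map $\iota\colon BS\to BG$, and each $\rho\in\Rep(Q,G)$ determines a homotopy class $B\rho\colon BQ\to BG$. We write $\BB G$ for the $p$-completion of $\Sigma^\infty BG_+$, and likewise $\BB S$ and $\BB Q$.

\begin{thm}\label{thm:known}\leavevmode
\begin{enumerate}
\item\label{enu:transfer} (Transfer) There is a map $\sigma\colon\BB G\to\BB S$ such that $\iota\sigma$ is an equivalence.
\item\label{enu:stable} (Stable elements) We have $H^*(BS)=\lim_nH^*(BQ_n)$. The map $y\mapsto(B\xi^*y)_\xi$ identifies $H^*(BG)$ with the families of classes $y_\xi\in H^*(BQ)$, indexed by all $Q$ and all $\xi\in\Inj(Q,G)$, that are compatible with restriction along injections.
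\item\label{enu:segal} (Segal conjecture) The $\Z_p$-module $[\BB Q,\BB G]$ is free. A basis consists of the composites of the transfer $\BB Q\to\BB U$ with $B\rho$, where $(U,\rho)$ runs over the $Q$-conjugacy classes of pairs with $U\le Q$ and $\rho\in\Rep(U,G)$.
\end{enumerate}
\end{thm}

\begin{proof}
For fusion systems see \cite[Section 5]{BLO03} and \cite{Ragnarsson}. For compact Lie groups, Item \eqref{enu:transfer} is given by the transfer \cite{BG} of $BN_p\to BG$ and Lemma \ref{lem:model}. Item \eqref{enu:stable} is the stable elements theorem. It follows from the double coset formula of \cite{FeshbachTransfer}, and also from \cite{Gonzalez} together with \cite[Section 9]{BLO07}. Item \eqref{enu:segal} is the $p$-completed form of the main theorem of \cite{MSZ}.
\end{proof}

By adjunction, Item \eqref{enu:stable} can be written as
\begin{equation}\label{eq:stable}
H^n(BG)\cong\Hom_\M(\A_G,H^n).
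\end{equation}

\section{Relative projectivity and Green correspondence.}\label{sec:green}

In \cite[Subsection 3.1]{PB} a centric Mackey functor is shown to be projective relative to $S$ because the class of $S$ is a unit of the centric Burnside ring. We first give a similar argument for a compact Lie group, with the manifold $G/N_p$ in the role of that class. We then classify projective objects by their vertices in the cases where $S$ has finite index.

\subsection{Projectivity relative to the Sylow subgroup.}

\begin{prop}\label{prop:projective}
Let $G$ be a compact Lie group. Then $\pi\colon\A_S\to\A_G$ is split surjective. In particular $\A_G$ is projective in $\M$.
\end{prop}

\begin{proof}
Put $Y:=G/N_p$. An injection $\xi\colon Q\to G$ makes $Y$ a closed smooth $Q$-manifold, and we choose a finite $Q$-CW structure on it (see \cite{Illman}). A point $y=gN_p$ with stabilizer $Q_y$ determines the class
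\[
\xi_y:=c_g^{-1}\xi|_{Q_y}\in\Inj(Q_y,N_p)=\Inj(Q_y,S).
\]
By rigidity the pair $(Q_y,\xi_y)$ is constant on each open cell $e$. Denote its value by $(Q_e,\xi_e)$ and define
\[
\tau_\xi:=\sum_e(-1)^{\dim e}[Q_e,\xi_e]\in\A_S(Q),
\]
where $e$ runs over representatives of the $Q$-orbits of cells.

The coefficient of $[V,\eta]$ in $\tau_\xi$ is the compactly supported Euler characteristic of the subspace of $Y/Q$ formed by the orbits of type $(V,\eta)$. So $\tau_\xi$ does not depend on the cell structure. It depends only on the conjugacy class of $\xi$, since translation by an element of $G$ preserves types. A $Q$-CW structure is also a $U$-CW structure for $U\le Q$. By Equation \eqref{eq:mackey} the elements $\tau_\xi$ are therefore compatible with restriction. By adjunction there is a morphism $\tau\colon\A_G\to\A_S$ with $\tau[Q,\xi]=\tau_\xi$.

The image of $\xi_e$ in $\Inj(Q_e,G)$ is the restriction of $\xi$. Hence, modulo transfers from proper subgroups,
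\[
\pi\tau[Q,\xi]\equiv\chi(Y^Q)\,[Q,\xi].
\]
Since $\chi(Y^Q)\equiv\chi(Y)\not\equiv0\pmod p$, Lemma \ref{lem:basic} \eqref{enu:triangular} shows that $\pi\tau$ is an automorphism. The last claim follows from Lemma \ref{lem:basic} \eqref{enu:proj}.
\end{proof}

\subsection{Vertices of projective Mackey functors.}

\begin{notation}\label{nota:F}
In this subsection $G$ is a \textbf{virtually $p$-toral group or a fusion system}. We write $\F$ for its fusion system over $S$, and $\C$ for the finite set of subgroups of $S$ that contain $S_0$. For $U,R\in\C$ the set $\Rep_\F(U,R):=\Inn(R)\backslash\Hom_\F(U,R)$ is finite. In particular $\Out_\F(R)$ is a finite group.
\end{notation}

\begin{defn}
Let $\B_\F$ be the subcategory of $\B$ with objects $\C$ whose morphisms are spanned by the classes $[U,\varphi]$ with $\varphi$ in $\F$. Let $\PF$ be the category obtained from $\B_\F$ by adjoining finite direct sums and images of idempotents. For $X\in\PF$ and $R\in\C$ we define the right $k\Out_\F(R)$-module
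\[
\overline X(R):=\Hom(R,X)\Big/\sum_{U\in\C,\;U<R}\Hom(U,X)\,t_U^R.
\]
\end{defn}

Equation \eqref{eq:mackey} shows that $\B_\F$ is closed under composition. Its morphism sets are finite, so the Krull--Schmidt theorem holds in $\PF$. For finite $S$, the category $\PF$ is that of finitely generated projective modules over the Mackey algebra of \cite{PB}. For $X=R'\in\C$ we have $\overline X(R)=k\Rep_\F(R,R')$. The functor $R\mapsto\A_R$ extends to an additive functor $\A\colon\PF\to\M$.

An indecomposable $X\in\PF$ is a retract of some $R\in\C$. We call such an $R$ of minimal size a \textbf{vertex} of $X$.

\begin{prop}\label{prop:green}
(Green correspondence) Let $R\in\C$. The assignment $X\mapsto\overline X(R)$ induces a bijection from the isomorphism classes of indecomposable objects of $\PF$ with vertex $R$ to those of indecomposable projective $k\Out_\F(R)$-modules. If $X$ has vertex $R$, then $\overline X(U)=0$ unless $\Hom_\F(U,R)\ne\emptyset$.
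\end{prop}

\begin{proof}
The last claim holds because $\overline X(U)$ is a summand of $k\Rep_\F(U,R)$.

Let $E:=\End_{\B_\F}(R)$ and let $I\subseteq E$ be spanned by the classes $[U,\varphi]$ with $U<R$. By Equation \eqref{eq:mackey}, $I$ is the ideal generated by the morphisms that factor through objects of smaller size. The quotient $E/I$ is $k\Out_\F(R)$.

Let $X$ have vertex $R$. It is the image of a primitive idempotent $e\in E$, and $eEe$ is local. Suppose that $e\in I$. Then $e=\sum_jeb_ja_je$ with $a_j\colon R\to U_j$ and $b_j\colon U_j\to R$ for certain $U_j<R$. One term of this sum is a unit of $eEe$, so $X$ is a retract of some $U_j$. This contradicts minimality. Hence the image $\bar e$ of $e$ in $E/I$ is a nonzero primitive idempotent, and $\overline X(R)=\bar e\,k\Out_\F(R)$ is indecomposable projective.

Let $X'$, with idempotent $e'$, also have vertex $R$, and assume $\overline X(R)\cong\overline{X'}(R)$. Then there are $a\in e'Ee$ and $b\in eEe'$ with $ba\equiv e$ modulo $I$. So $ba$ is a unit of $eEe$, and $X$ is a retract of $X'$. As $X'$ is indecomposable, $X\cong X'$.

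Finally, every primitive idempotent of $E/I$ lifts to a primitive idempotent of $E$. Its image $X$ has $\overline X(R)\neq0$, so $X$ is not a retract of an object of smaller size.
\end{proof}

\begin{cor}\label{cor:characters}
Let $X,Y\in\PF$. If $\overline X(R)$ and $\overline Y(R)$ have the same Brauer character for every $R\in\C$, then $X\cong Y$.
\end{cor}

\begin{proof}
After cancelling, we may assume that $X$ and $Y$ have no common nonzero summand. Suppose $X\oplus Y\neq0$, and let $R$ have maximal size among the vertices of its indecomposable summands. By Proposition \ref{prop:green}, $\overline X(R)$ and $\overline Y(R)$ are the direct sums of the correspondents of those summands whose vertex is $\F$-isomorphic to $R$. So both modules are projective and one of them is nonzero. Projective modules with equal Brauer characters are isomorphic (see \cite[Sections 16.1 and 18.2]{Serre}). Proposition \ref{prop:green} now gives a common summand of $X$ and $Y$, a contradiction.
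\end{proof}

To apply this to $\A_G$ we use a \textbf{characteristic biset}. This is an $(S,S)$-biset $\Omega$ with the following properties:
\begin{enumerate}
\item[(a)] $\Omega$ is a finite union of bisets $[U,\varphi]$ with $U\in\C$ and $\varphi$ in $\F$.
\item[(b)] For $U\le S$ and $\varphi\in\Hom_\F(U,S)$, the $(S,U)$-bisets obtained from $\Omega$ by restriction along $\varphi$ and along the inclusion are isomorphic.
\item[(c)] $|S\backslash\Omega|$ is prime to $p$.
\end{enumerate}
If $G$ is a group we take $\Omega=G$. For fusion systems such a biset exists by \cite[Proposition 5.5]{BLO03}.

\begin{lem}\label{lem:XG}
There is $X_G\in\PF$ such that $\A(X_G)\cong\A_G$ and $\overline{X_G}(R)$ is the trivial module $k$ for every $R\in\C$.
\end{lem}

\begin{proof}
The ring $\End_{\B_\F}(S)$ is finite, so some power $\Omega^m$ with $m\geq1$ is idempotent. Let $X_G$ be its image.

Let $R$ be a finite $p$-group or a member of $\C$, and let $\rho\colon R\to S$ be injective. By (a) and Equation \eqref{eq:mackey}, the composite $\Omega\rho$ has one term $[R_y,\psi_y\rho]$ for each $R$-orbit of points $y\in S\backslash\Omega$, with $\psi_y$ in $\F$. By (c) the number $n_\rho$ of terms with $R_y=R$ is prime to $p$.

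The morphism $\pi\colon\A_S\to\A_G$ is surjective, and by (b) the action of $\Omega$ on $\A_S$ factors as $\tau\pi$ for some $\tau\colon\A_G\to\A_S$. By the previous paragraph $\pi\tau[Q,\rho]\equiv n_\rho[Q,\rho]$ modulo transfers from proper subgroups. So $\pi\tau$ is an automorphism by Lemma \ref{lem:basic} \eqref{enu:triangular}. Hence $\tau$ is injective, and the image of $(\tau\pi)^m$ is $\tau(\A_G)\cong\A_G$.

Now let $R\in\C$. By (b), $\Omega$ sends all basis elements of $k\Rep_\F(R,S)$ to the same vector $v$. As $\Omega$ commutes with $\Out_\F(R)$, the vector $v$ is invariant. The sum $n$ of its coefficients is nonzero in $k$, and $\Omega v=nv$. Therefore $\overline{X_G}(R)=kv$.
\end{proof}

\section{Stable classification.}\label{sec:classification}

We now prove the main theorem. Subsection \ref{subsec:expansion} writes $\A_G$ as a rational combination of the functors of certain elementary groups. Subsection \ref{subsec:independence} shows that finite $p$-groups detect the coefficients. Subsection \ref{subsec:main} passes from functors to spectra.

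\subsection{Expansion in basic groups.}\label{subsec:expansion}

\begin{defn}
A \textbf{basic group} is a semidirect product $R\rtimes C$, where $R$ is discrete $p$-toral and $C\le\Aut(R)$ is finite cyclic of order prime to $p$.
\end{defn}

Basic groups are virtually $p$-toral. Note that $C$ embeds in $\Out(R)$, because every element of $\Inn(R)$ has $p$-power order.

\begin{lem}\label{lem:toral}
Let $G$ be a virtually $p$-toral group or a fusion system. Then some positive multiple of $[\A_G]\in K(\M)$ is an integral combination of classes $[\A_H]$ with $H$ basic.
\end{lem}

\begin{proof}
We use Notation \ref{nota:F}. Consider the pairs $(R,C)$ with $R\in\C$ and $C$ a cyclic $p'$-subgroup of $\Out_\F(R)$. Let $\Lambda$ be a set of representatives of these pairs up to $\F$-isomorphism. It is finite.

For $(R,C)\in\Lambda$, lift $C$ isomorphically to $\Aut_\F(R)$, by taking the $p'$-part of a lift of a generator. Let $X_{R,C}\in\PF$ be the image of the idempotent $|C|^{-1}\sum_{c\in C}c$ of $\End_{\B_\F}(R)$. The image of this idempotent on a permutation module is the module of $C$-coinvariants, and $\Inj(Q,R\rtimes C)=C\backslash\Inj(Q,R)$. Therefore
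\[
\A(X_{R,C})\cong\A_{R\rtimes C},\qquad\overline{X_{R,C}}(U)\cong k\big[C\backslash\Rep_\F(U,R)\big].
\]

The Brauer character of the second module at a $p'$-element $s\in\Out_\F(U)$ is the number of fixed points of $s$. It depends only on the $\F$-isomorphism class of $(U,\langle s\rangle)$. These numbers form a square integer matrix indexed by $\Lambda$.

Order $\Lambda$ first by the size of $R$ and then by $|C|$. The entry of $(R,C)$ at $(U,\langle s\rangle)$ is zero if $U$ is larger than $R$. If the sizes are equal, the entry is nonzero exactly when some $\F$-isomorphism $U\to R$ carries $\langle s\rangle$ into $C$. So the matrix is triangular with nonzero diagonal.

It follows that there are integers $d>0$ and $a_{R,C}$ such that the Brauer characters of $\sum a_{R,C}\overline{X_{R,C}}(U)$ take the constant value $d$ for every $U\in\C$. By Lemma \ref{lem:XG} and Corollary \ref{cor:characters},
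\[
X_G^{\,d}\oplus\bigoplus_{a_{R,C}<0}X_{R,C}^{-a_{R,C}}\cong\bigoplus_{a_{R,C}>0}X_{R,C}^{a_{R,C}}.
\]
Applying $\A$ proves the lemma.
\end{proof}

For the remaining groups we use two theorems of Oliver.
\begin{itemize}
\item A compact Lie group with nonabelian identity component acts smoothly and without fixed points on some closed disk (see \cite{OliverDisks}).
\item If a compact Lie group acts on a finite equivariant CW complex that is mod $p$ acyclic, then the orbit space is mod $p$ acyclic (the Conner conjecture, see \cite{OliverConner}).
\end{itemize}

\begin{lem}\label{lem:disk}
Let $G$ be a compact Lie group with nonabelian identity component. Then $[\A_G]\in K(\M)$ is an integral combination of classes $[\A_K]$ with $K$ a proper closed subgroup of $G$.
\end{lem}

\begin{proof}
Let $X$ be a disk on which $G$ acts smoothly without fixed points. By \cite{Illman} it is a finite $G$-CW complex. Its cells $e$ have the form $G/K_e\times D^{\dim e}$ with $K_e<G$.

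For a $G$-space $Y$ and a finite $p$-group $U$ define
\[
Y_U:=\left\{(\xi,y)\;:\;\xi\colon U\to G\text{ injective},\ y\in Y^{\xi(U)}\right\}/G.
\]
This is contravariant for injections in $U$, and inner automorphisms act trivially. By rigidity, $Y_U$ is the disjoint union of the spaces $Y^{\xi(U)}/C_G(\xi(U))$ over $\xi\in\Inj(U,G)$, and $(G/K)_U$ is the finite discrete set $\Inj(U,K)$.

So $X_U$ is a finite CW complex with one cell for each pair $(e,\eta)$ with $\eta\in\Inj(U,K_e)$. Restriction sends cells to cells and respects characteristic maps. The cellular chains of the spaces $X_U$ thus form a complex of restriction functors, augmented over $k\Inj(-,G)$. Applying $(-)_+$ gives a complex in $\M$
\begin{equation}\label{eq:complex}
0\to\bigoplus_{\dim e=m}\A_{K_e}\to\cdots\to\bigoplus_{\dim e=0}\A_{K_e}\to\A_G\to0.
\end{equation}

Its value at $Q$ is the cellular chain complex of $\big(\bigsqcup_{U\le Q}X_U\big)/Q$, augmented over the set of $Q$-classes of pairs $(U,\xi)$. The part of this space that lies over the class of $(U,\xi)$ is $X^{\xi(U)}/Z$, where
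\[
Z:=\{g\in G\;:\;c_g\xi=\xi c_q\text{ for some }q\in N_Q(U)\}.
\]
The group $Z$ is a finite union of cosets of $C_G(\xi(U))$, so it is a compact Lie group. The space $X^{\xi(U)}$ is a finite $Z$-CW complex, with cells coming from those of $X$, and it is mod $p$ acyclic by Smith theory. By the Conner conjecture $X^{\xi(U)}/Z$ is mod $p$ acyclic. Hence the complex \eqref{eq:complex} is exact.

By Proposition \ref{prop:projective} all its terms are projective in $\M$, so it is split. Therefore $[\A_G]=\sum_e(-1)^{\dim e}[\A_{K_e}]$.
\end{proof}

\begin{thm}\label{thm:expansion}
For every admissible $G$ there are rational numbers $a_H(G)$, indexed by the isomorphism classes of basic groups and almost all zero, such that
\[
[\A_G]=\sum_Ha_H(G)\,[\A_H]\quad\text{in }\mathbb{Q}\otimes K(\M).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem:toral} only compact Lie groups remain. We argue by induction on the dimension and then on the number of components. If the identity component is abelian, then $\A_G\cong\A_{\hat G}$ by Lemma \ref{lem:model}, and Lemma \ref{lem:toral} applies. Otherwise we apply Lemma \ref{lem:disk} and the induction hypothesis.
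\end{proof}

\subsection{Independence of basic groups.}\label{subsec:independence}

The coefficients of Theorem \ref{thm:expansion} are attached to groups that may be infinite, while characters are evaluated only on finite groups. The next result shows that nothing is lost.

\begin{thm}\label{thm:independence}
The characters $\Phi_H$ of pairwise non-isomorphic basic groups are linearly independent. In particular the numbers $a_H(G)$ are unique and are determined by $\Phi_G$.
\end{thm}

\begin{proof}
Suppose that there is a finite linear relation with all coefficients nonzero. Among the groups involved, choose $H=R\rtimes C$ with $R$ of maximal size and, subject to this, with $|C|$ maximal. Let $c$ generate $C$. Write $R$ as the union of finite $C$-invariant subgroups $R_1\le R_2\le\cdots$, and let $s_n\in\Out(R_n)$ be the class of $c$.

The class of the inclusion $R_n\to H$ is fixed by $s_n$, so $\Phi_H(R_n,s_n)>0$ for all $n$. Hence some other group $H'=R'\rtimes C'$ in the relation has $\Inj(R_n,H')^{s_n}\ne\emptyset$ for infinitely many $n$. Under restriction these finite sets form an inverse system. So they are all nonempty, and their limit is nonempty.

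Choose an element of the limit. After conjugating successively, we can represent it by injections $R_n\to H'$ that extend one another. Their union is an injection $R\to R'$. By maximality of the size of $R$ it is bijective, and we use it to identify $R$ with $R'$.

Since the chosen classes are fixed, each set
\[
Y_n:=\{h\in H'\;:\;c_h|_{R_n}=c|_{R_n}\}
\]
is nonempty. It is a coset of $C_{H'}(R_n)$, and $Y_{n+1}\subseteq Y_n$. By the descending chain condition these centralizers are eventually constant, so the sets $Y_n$ have a common element. Thus $c\in\Inn(R)C'$.

The image of $C$ in $\Out(R)$ is therefore contained in that of $C'$. By maximality of $|C|$ the two images are equal. The group $\Inn(R)C'$ is locally finite, so $\langle C,C'\rangle$ is finite, and $C$ and $C'$ are both complements to its normal Sylow $p$-subgroup. By the Schur--Zassenhaus theorem they are conjugate. Hence $H\cong H'$, a contradiction.

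For the last claim, take characters in Theorem \ref{thm:expansion} to obtain $\Phi_G=\sum_Ha_H(G)\Phi_H$.
\end{proof}

\subsection{Classification of compact Lie groups and fusion systems.}\label{subsec:main}

\begin{thm}\label{thm:main}
(Stable classification) Let $p$ be a prime. Let each of $G$ and $G'$ be a compact Lie group or a saturated fusion system over a finite $p$-group. The following are equivalent:
\begin{enumerate}
\item\label{m1} The $p$-completions of $\Sigma^\infty BG$ and $\Sigma^\infty BG'$ are homotopy equivalent.
\item\label{m2} $\mathbb{F}_p\Rep(Q,G)\cong\mathbb{F}_p\Rep(Q,G')$ as $\Out(Q)$-modules for every finite $p$-group $Q$.
\item\label{m3} $\mathbb{F}_p\Inj(Q,G)\cong\mathbb{F}_p\Inj(Q,G')$ as $\Out(Q)$-modules for every finite $p$-group $Q$.
\item\label{m4} $|\Inj(Q,G)^s|=|\Inj(Q,G')^s|$ for every finite $p$-group $Q$ and every $p'$-element $s\in\Out(Q)$.
\item\label{m5} $a_H(G)=a_H(G')$ for every basic group $H$ (see Theorem \ref{thm:expansion}).
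\item\label{m6} The Mackey functors $\A_G$ and $\A_{G'}$ (see Definition \ref{def:AG}) are isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
The first two implications are formal consequences of the Segal conjecture, as for finite groups.

\eqref{m1}$\Rightarrow$\eqref{m2}. Adding a sphere gives $\BB G\simeq\BB G'$. Take the quotient of $k\otimes[\BB Q,\BB G]$ by the classes of maps that factor through a transfer $\BB Q\to\BB U$ with $U<Q$. This $\Out(Q)$-module depends only on the homotopy type of $\BB G$. By Theorem \ref{thm:known} \eqref{enu:segal} it is $k\Rep(Q,G)$.

\eqref{m2}$\Rightarrow$\eqref{m3}. Sorting homomorphisms by their kernels gives an isomorphism of $\Aut(Q)$-modules
\[
k\Rep(Q,G)\cong k\Inj(Q,G)\oplus\bigoplus_{V}\operatorname{Ind}_{\Aut(Q)_V}^{\Aut(Q)}k\Inj(Q/V,G).
\]
Here $V$ runs over representatives of the $\Aut(Q)$-orbits of nontrivial normal subgroups, and the stabilizer $\Aut(Q)_V$ acts through $\Out(Q/V)$. The claim follows by induction on $|Q|$ and the Krull--Schmidt theorem.

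\eqref{m3}$\Rightarrow$\eqref{m4}. Take Brauer characters.

\eqref{m4}$\Rightarrow$\eqref{m5}. This is Theorem \ref{thm:independence}.

\eqref{m5}$\Rightarrow$\eqref{m6}. By Theorem \ref{thm:expansion} we have $d[\A_G]=d[\A_{G'}]$ in $K(\M)$ for some $d>0$. Now apply Lemma \ref{lem:basic} \eqref{enu:cancel}.

\eqref{m6}$\Rightarrow$\eqref{m1}. Let $\theta\colon\A_G\to\A_{G'}$ be an isomorphism. By Equation \eqref{eq:stable} it induces a bijection $\theta^*\colon H^*(BG')\to H^*(BG)$. We realize this bijection, up to an automorphism, by a map of spectra.

Let $S=\bigcup_nQ_n$ be the Sylow subgroup of $G$, let $\iota_n\in\Inj(Q_n,G)$ be the inclusion, and put
\[
x_n:=\theta[Q_n,\iota_n]\in\A_{G'}(Q_n).
\]
These elements are compatible under restriction. Let $\tilde\A_{G'}$ be defined as $\A_{G'}$, but with coefficients in $\Z_p$. The lifts of $x_n$ to $\tilde\A_{G'}(Q_n)$ form a nonempty compact set. So we can choose lifts $\tilde x_n$ that are compatible under restriction.

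Send $[U,\xi]$ to the composite of the transfer $\BB Q_n\to\BB U$ with $B\xi$. This defines maps $\tilde\A_{G'}(Q_n)\to[\BB Q_n,\BB G']$, which commute with restriction by the double coset formula for finite coverings. The space $BS$ is the homotopy colimit of the spaces $BQ_n$. By the Milnor exact sequence there is a map $x\colon\BB S\to\BB G'$ whose restriction to each $\BB Q_n$ is the image of $\tilde x_n$.

Let $y\in H^j(BG')$ and let $\hat y\colon\A_{G'}\to H^j$ be the corresponding morphism. The restriction of $x^*y$ to $BQ_n$ is
\[
\hat y(x_n)=(\hat y\theta)[Q_n,\iota_n]=B\iota_n^*(\theta^*y).
\]
Since $H^*(BS)=\lim_nH^*(BQ_n)$, we conclude that $x^*=\iota^*\theta^*$. With $\sigma$ as in Theorem \ref{thm:known} \eqref{enu:transfer}, the map $x\sigma\colon\BB G\to\BB G'$ induces $(\iota\sigma)^*\theta^*$ in cohomology, which is bijective.

Compose $x\sigma$ with the inclusion of the reduced summand of $\BB G$ and the projection onto that of $\BB G'$. The result is a mod $p$ cohomology isomorphism between connective $p$-complete spectra. It is therefore an equivalence.
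\end{proof}

The first consequence extends Nishida's theorem.

\begin{cor}\label{cor:nishida}
If $G$ and $G'$ satisfy the conditions of Theorem \ref{thm:main}, then their Sylow subgroups $S$ and $S'$ are isomorphic. In particular compact Lie groups that are stably equivalent at one prime have the same rank.
\end{cor}

\begin{proof}
By Item \eqref{m3} each $\Inj(Q_n,G')$ is nonempty. So is $\Inj(Q_n,S')$, by Proposition \ref{prop:projective} in the Lie case and by definition otherwise. As in the proof of Theorem \ref{thm:independence}, these finite sets yield an injection $S\to S'$. By symmetry $S$ and $S'$ have the same size, so this injection is bijective.
\end{proof}

For the second consequence we use a theorem of Garge \cite{Garge}. If two Weyl groups have the same set of characteristic polynomials in their reflection representations, then they have the same irreducible factors, with types $B_n$ and $C_n$ identified.

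\begin{cor}\label{cor:rigid}
Let $G$ and $G'$ be simply connected compact Lie groups satisfying the conditions of Theorem \ref{thm:main}. If $p=2$ then $G\cong G'$. If $p$ is odd then $BG^\wedge_p\simeq BG'^\wedge_p$.
\end{cor}

\begin{proof}
By Corollary \ref{cor:nishida} the groups have the same rank $r$. View their Weyl groups $W$ and $W'$ as subgroups of $\GL_r(\Z_p)$ through their actions on the coroot lattices.

Let $Q=(\Z/p^n)^r$ with $n$ large. A copy of $Q$ in $S$ contains, and so centralizes, the $p^2$-torsion of the maximal torus $T$. Since $W$ acts faithfully on this torsion, the copy lies in $T$. Homomorphisms into $T$ that are conjugate in $G$ are conjugate under $W$. Hence $\Inj(Q,G)=W\backslash\GL_r(\Z/p^n)$, and likewise for $G'$.

Let $K\le W$ have a normal $p$-subgroup with cyclic quotient. The number of fixed points of $K$ on a finite set is an invariant of the permutation module, namely a Brauer character value of its Brauer construction at $O_p(K)$. By Item \eqref{m3}, $K$ is conjugate into $W'$ modulo $p^n$ for all large $n$. By compactness $K$ is conjugate into $W'$ in $\GL_r(\Z_p)$. The same holds with $W$ and $W'$ exchanged.

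Taking $K$ cyclic and applying Garge's theorem, we see that $G$ and $G'$ have the same simple factors up to exchanging $\mathrm{Spin}(2n+1)$ and $\mathrm{Sp}(n)$. For odd $p$ these two groups have equivalent $p$-completed classifying spaces by \cite{Friedlander}, which proves the second claim.

Let $p=2$. Call a reflection even if it is the identity modulo $2$. The even reflections of $W$ are those in the long roots of the factors $\mathrm{Sp}(n)$, $n\geq1$. Each such factor contributes one conjugacy class of $n$ even reflections, and a Coxeter element $w$ of $W$ permutes each class transitively. The even reflections generate a normal $2$-subgroup $P$ of $W$.

Conjugate $K=P\langle w\rangle$ into $W'$. This maps the even reflections of $W$ injectively to those of $W'$, and it maps each class into a class. By symmetry the two groups have equally many even reflections and equally many classes of them. So the classes correspond bijectively and have the same sizes. Thus $G$ and $G'$ have the same symplectic factors, and $G\cong G'$.
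\end{proof}

We end with an example showing that such rigidity fails for disconnected groups.

\begin{example}
Let $p\neq3$ and let $K$ be a compact Lie group. Let $A,A'\le\Sigma_{27}$ be the regular representations of the abelian and the nonabelian group of order $27$ and exponent $3$. Every homomorphism from $Q$ to $K\wr A$ lands in $K^{27}$, so $\Inj(Q,K\wr A)=A\backslash\Inj(Q,K^{27})$. Counting fixed orbits gives
\[
\Phi_{K\wr A}(Q,s)=\frac1{27}\sum_{a\in A}\left|\{\xi\in\Inj(Q,K^{27})\;:\;a\xi=\xi s\}\right|.
\]
Each term depends only on the cycle type of $a$. Both $A$ and $A'$ consist of the identity and $26$ elements of cycle type $3^9$. By Theorem \ref{thm:main}, $B(K\wr A)$ and $B(K\wr A')$ are stably equivalent at $p$. If $K$ is the circle, the two groups induce the non-isomorphic groups $A$ and $A'$ on their Sylow subgroup $(\Z/p^\infty)^{27}$. Their fusion systems are therefore not isomorphic.
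\end{example}

\begin{thebibliography}{99}

\bibitem{Notbohm} D. Notbohm. On the ``classifying space'' functor for compact Lie groups. \emph{J. London Math. Soc.}, 52:185--198, 1995.

\bibitem{MP} J. Martino and S. Priddy. Stable homotopy classification of $BG^\wedge_p$. \emph{Topology}, 34:633--649, 1995.

\bibitem{Nishida} G. Nishida. Stable homotopy type of classifying spaces of finite groups. In \emph{Algebraic and Topological Theories (Kinosaki, 1984)}, pages 391--404. Kinokuniya, 1986.

\bibitem{MSZ} J. P. May, V. P. Snaith, and P. Zelewski. A further generalization of the Segal conjecture. \emph{Quart. J. Math. Oxford}, 40:457--473, 1989.

\bibitem{Ragnarsson} K. Ragnarsson. Classifying spectra of saturated fusion systems. \emph{Algebr. Geom. Topol.}, 6:195--252, 2006.

\bibitem{MPLie} J. Martino and S. Priddy. Minami--Webb type decompositions for compact Lie groups.

\bibitem{FeshbachSegal} M. Feshbach. The Segal conjecture for compact Lie groups. \emph{Topology}, 26:1--20, 1987.

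\bibitem{PB} M. Praderio Bova. Green correspondence on centric Mackey functors over fusion systems. arXiv:2208.07125, 2022.

\bibitem{WebbTwo} P. Webb. Two classifications of simple Mackey functors with applications to group cohomology and the decomposition of classifying spaces. \emph{J. Pure Appl. Algebra}, 88:265--304, 1993.

\bibitem{TW} J. Th\'evenaz and P. Webb. The structure of Mackey functors. \emph{Trans. Amer. Math. Soc.}, 347:1865--1961, 1995.

\bibitem{Minami} N. Minami. Hecke algebras and cohomotopical Mackey functors. \emph{Trans. Amer. Math. Soc.}, 351:4481--4513, 1999.

\bibitem{WebbSplit} P. Webb. A split exact sequence of Mackey functors. \emph{Comment. Math. Helv.}, 66:34--69, 1991.

\bibitem{BLO03} C. Broto, R. Levi, and B. Oliver. The homotopy theory of fusion systems. \emph{J. Amer. Math. Soc.}, 16:779--856, 2003.

\bibitem{BLO07} C. Broto, R. Levi, and B. Oliver. Discrete models for the $p$-local homotopy theory of compact Lie groups and $p$-compact groups. \emph{Geom. Topol.}, 11:315--427, 2007.

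\bibitem{CF} P. E. Conner and E. E. Floyd. \emph{Differentiable Periodic Maps}. Springer, 1964.

\bibitem{Boltje} R. Boltje. A general theory of canonical induction formulae. \emph{J. Algebra}, 206:293--343, 1998.

\bibitem{Chermak} A. Chermak. Fusion systems and localities. \emph{Acta Math.}, 211:47--139, 2013.

\bibitem{BG} J. C. Becker and D. H. Gottlieb. The transfer map and fiber bundles. \emph{Topology}, 14:1--12, 1975.

\bibitem{FeshbachTransfer} M. Feshbach. The transfer and compact Lie groups. \emph{Trans. Amer. Math. Soc.}, 251:139--169, 1979.

\bibitem{Gonzalez} A. Gonz\'alez. Finite approximations of $p$-local compact groups. \emph{Geom. Topol.}, 20:2923--2995, 2016.

\bibitem{Illman} S. Illman. The equivariant triangulation theorem for actions of compact Lie groups. \emph{Math. Ann.}, 262:487--501, 1983.

\bibitem{Serre} J.-P. Serre. \emph{Linear Representations of Finite Groups}. Springer, 1977.

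\bibitem{OliverDisks} R. Oliver. Smooth compact Lie group actions on disks. \emph{Math. Z.}, 149:79--96, 1976.

\bibitem{OliverConner} R. Oliver. A proof of the Conner conjecture. \emph{Ann. of Math.}, 103:637--644, 1976.

\bibitem{Garge} S. M. Garge. Maximal tori determining the algebraic groups. \emph{Pacific J. Math.}, 220:69--85, 2005.

\bibitem{Friedlander} E. M. Friedlander. Exceptional isogenies and the classifying spaces of simple Lie groups. \emph{Ann. of Math.}, 101:510--520, 1975.

\end{thebibliography}

\end{document}
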